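\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{problem}[prop]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Random extractors and von Neumann algebras]
{Random extractors with short seeds fail against\\ side information in von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random function extracts $m$ almost uniform bits from every classical source of
min-entropy $m+O(1)$, using a seed of logarithmic length. We will show that this
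breaks down when the side information is described by a von Neumann algebra. For
every $C$ there is a $c$ such that a random function with $n$ input bits, $d$ seed
bits and $m\geq cd$ output bits has error close to $1$ on a source of conditional
min-entropy $\min\{Cm,\,n-cd\}$. So the seed has to grow linearly with the output,
and we check that linear length also suffices. It follows that no sum of Hermitian
squares and commutators, of any degree, can certify that random functions with
short seeds are quantum-proof. The side information lies in the von Neumann algebra
of a finitely presented group. We do not decide whether matrices can achieve the same.
\end{abstract}

\maketitle

\section{Introduction}

Randomness extractors were introduced by Nisan and Zuckerman \cite{nz} and are the
standard tool for privacy amplification. An extractor turns a weakly random string
of $n$ bits and a uniform seed of $d$ bits into $m$ bits which look uniform even to
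an observer who knows the seed. The best parameters are those of a random function.
With high probability it has error at most $\eps$ on all sources of min-entropy $k$
as soon as
\begin{equation}\label{classical}
 d\geq\log n+2\log(1/\eps)+O(1),\qquad k\geq m+2\log(1/\eps)+O(1),
\end{equation}
and this is essentially optimal, see Radhakrishnan and Ta-Shma \cite{rt}. In quantum
cryptography the observer also holds a quantum system correlated with the source.
The union bound behind \eqref{classical} then no longer applies, and one is led to
the following question, see e.g.\ \cite{bfs}.

\begin{problem}\label{problem}
Does a random function with a short seed remain an extractor in the presence of
quantum side information?
\end{problem}

Several special constructions are known to remain secure. Renner and K\"onig
\cite{rk} proved this for two-universal hashing, and Tomamichel, Schaffner, Smith
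and Renner \cite{tssr} for almost two-universal hashing. Both need a seed at least
as long as the output. K\"onig and Terhal \cite{kt} treated all extractors with one
output bit, and De, Portmann, Vidick and Renner \cite{dpvr} treated Trevisan's
extractor. On the other hand Gavinsky, Kempe, Kerenidis, Raz and de Wolf
\cite{gkkrw} found a particular extractor which a quantum observer can break.
Berta, Fawzi and Scholz \cite{bfs2,bfs3} derived many of the positive results from
one semidefinite program, and proposed a hierarchy of stronger programs based on
sums of squares. Berta, Furrer and Scholz \cite{bfus} extended min-entropy and
privacy amplification to side information in an arbitrary von Neumann algebra.

We answer Problem \ref{problem} in the model of \cite{bfus}, and the answer is
negative. This also rules out a solution by sums of squares in the usual model of
finite-dimensional side information. The finite-dimensional question itself stays
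open, see Section \ref{concl}.

To be precise, let $n,d,m$ be positive integers and put $N=2^n$, $D=2^d$, $M=2^m$.
We write $[N]=\{1,\dots,N\}$, take logarithms to base $2$ and consider functions
$E\colon[N]\times[D]\to[M]$. Such a function is called \emph{random} if its values
are independent and uniformly distributed. Two inputs $x,x'$ \emph{agree} at the
seed $s$ if $E(x,s)=E(x',s)$.

\begin{definition}\label{source}
A \emph{$k$-source} over a von Neumann algebra $\cM$ is a family
$(\omega_x)_{x\in[N]}$ of normal positive functionals on $\cM$ such that
$\omega=\sum_x\omega_x$ is a state and $\omega_x\leq2^{-k}\sigma$ for all $x$ and
some normal state $\sigma$. The \emph{error} of $E$ on this source is the supremum of
\[
 \frac1D\sum_{s,y}\Big(\sum_{x:\,E(x,s)=y}\omega_x(Q_{s,y})-\frac1M\,\omega(Q_{s,y})\Big)
\]
over all families of projections $Q_{s,y}\in\cM$.
\end{definition}

The condition on the source says that its conditional min-entropy is at least $k$.
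The error is half the norm distance between the joint state of seed, output and side
information and the state in which the output is replaced by an independent uniform
string. For $\cM=\C$ we get the classical notions. One calls $E$ a
\emph{quantum-proof $(k,\eps)$-extractor} if its error is at most $\eps$ on all
$k$-sources over matrix algebras.

Already the sources for which $\sigma$ is a trace lead to a polynomial trace
inequality. Let $\cA$ be the universal unital complex $*$-algebra generated by
projections $P_x$ and $Q_{s,y}$. An element $g^*g$ of $\cA$ is a \emph{Hermitian
square}. As in \cite{ks}, two elements are \emph{cyclically equivalent} if they
differ by a sum of commutators.

\begin{definition}
For $0<\eps<1$ we set
\[
 f_{E,k,\eps}=2^k+\sum_xP_x\Big(\eps-\frac1D\sum_sQ_{s,E(x,s)}
 +\frac1{DM}\sum_{s,y}Q_{s,y}\Big)\in\cA.
\]
\end{definition}

\begin{remark}\label{tracial}
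Evaluate the generators at projections in a von Neumann algebra $\cM$ with a normal
tracial state $\tau$, and put $\theta=\sum_x\tau(P_x)$. If $\theta<2^k$, then
$\tau(f_{E,k,\eps})\geq2^k-\theta>0$. If $\theta\geq2^k$, then
$\omega_x=\tau(P_x\,\cdot\,)/\theta$ is a $k$-source, and
\[
 \tau(f_{E,k,\eps})=2^k+\theta(\eps-\beta),
\]
where $\beta$ is the sum displayed in Definition \ref{source}. Hence
$\tau(f_{E,k,\eps})>0$ whenever $E$ has error at most $\eps$ on all $k$-sources over
$\cM$. In particular, for a quantum-proof $(k,\eps)$-extractor the polynomial
$f_{E,k,\eps}$ has positive trace on all matrix projections.
\end{remark}

We can now state what we prove.

\begin{theorem}\label{main}
Let $E$ be random and $0<\eps<1$.
\begin{enumerate}[\rm(i)]
\item Let $d\geq m+\log n+4\log(1/\eps)+3$ and $k\geq m+2\log(1/\eps)$. Then, with
probability at least $1-2^{-n}$, the error of $E$ is at most $\eps$ on all
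$k$-sources over all von Neumann algebras, and $f_{E,k,\eps}$ is cyclically
equivalent to a sum of Hermitian squares.
\item For every positive integer $C$ there is a constant $c=c(C,\eps)$ with the
following property. Let
\[
 m\geq cd\qquad\text{and}\qquad k\leq\min\{Cm,\ n-cd\}.
\]
Then, with probability at least $1-2^{-m}$, the error of $E$ exceeds $\eps$ on some
$k$-source over the von Neumann algebra of a finitely presented group, and
$f_{E,k,\eps}$ is not cyclically equivalent to a sum of Hermitian squares.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $n=100m$ large, $C=100$ and $\eps=0.99$ in part (ii).
\begin{enumerate}[(i)]
\item Let $d=\log n+O(1)$. By \eqref{classical} the function $E$ has small constant
error on all classical sources of min-entropy $n/100+O(1)$. Nevertheless its error
exceeds $0.99$ on a source of conditional min-entropy $n-O(\log n)$.
\item Let $d=\lfloor m/c\rfloor$. Now $E$ has error $2^{-\Omega(n)}$ on all classical
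sources of min-entropy $0.02n$, and error above $0.99$ on a source of conditional
min-entropy $0.99n$.
\end{enumerate}
\end{remark}

In both parts the only property of $E$ that matters is the number of seeds at which
two inputs agree. For long seeds this number is close to $D/M$, and for short seeds
it is bounded by a constant on a large set of inputs. We treat the two cases
separately. The first one is a variant of the leftover hash lemma of
\cite{rk,tssr,bfus} and is included to show that the seed length in (ii) has the
right order. The new result is the second one.

\section{Case of long seeds}

We recall a standard fact from modular theory, see \cite{tak}. Let $\varphi$ be a
faithful normal state on $\cM$, with cyclic vector $\xi$ and modular conjugation $J$.
Then $\langle a,b\rangle=(aJbJ\xi\,|\,\xi)$ is a real, symmetric, positive
semidefinite bilinear form on the self-adjoint part of $\cM$. It satisfies
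$\langle a,1\rangle=\varphi(a)$, and $\langle a,b\rangle\geq0$ for $a,b\geq0$. Every
functional $\psi$ with $0\leq\psi\leq\lambda\varphi$ equals
$\langle\,\cdot\,,t\rangle$ for a unique self-adjoint $t$, and $0\leq t\leq\lambda$.
For $-1\leq b\leq1$ we get $\langle b,b\rangle\leq1$ from
$\langle1+b,1-b\rangle\geq0$.

\begin{example}
If $\varphi$ has the density matrix $\rho$, then
$\langle a,b\rangle=\tr(\rho^{1/2}a\rho^{1/2}b)$. For $a,b\geq0$ a cyclic shift turns
the word under the trace into the Hermitian square of $a^{1/2}\rho^{1/2}b^{1/2}$.
\end{example}

\begin{lemma}\label{hash}
Suppose that any two distinct inputs agree at no more than $(1+\delta)D/M$ seeds,
where $\delta\geq0$. Then the error of $E$ on any $k$-source is at most
$\frac12(2^{m-k+1}+2\delta)^{1/2}$.
\end{lemma}

\begin{proof}
Put $\varphi=\frac12(\sigma+\omega)$. After compressing $\cM$ by the support of
$\varphi$ this state is faithful, and the $Q_{s,y}$ are positive contractions. Write
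$\omega_x=\langle\,\cdot\,,t_x\rangle$ and $t=\sum_xt_x$. Then $0\leq t_x\leq2^{1-k}$,
$t\leq2$ and $\langle t,1\rangle=1$. Let
\[
 z_{s,y}=\sum_{x:\,E(x,s)=y}t_x-\frac tM,
\]
and let $\gamma(x,x')$ be the fraction of seeds at which $x$ and $x'$ agree. Since
$\langle t_x,t_{x'}\rangle\geq0$, we have
\begin{align*}
 \frac1D\sum_{s,y}\langle z_{s,y},z_{s,y}\rangle
 &=\sum_{x,x'}\Big(\gamma(x,x')-\frac1M\Big)\langle t_x,t_{x'}\rangle\\
 &\leq\sum_x\langle t_x,t_x\rangle+\frac\delta M\langle t,t\rangle
 \leq2^{1-k}+\frac{2\delta}M.
\end{align*}
Because $\sum_yz_{s,y}=0$, the sum in Definition \ref{source} equals
$\frac1{2D}\sum_{s,y}\langle2Q_{s,y}-1,z_{s,y}\rangle$. The claim follows from the
Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\delta=\eps^2$, so that $\delta^2D\geq8nM$. By Chernoff's bound a given pair of
inputs violates the assumption of Lemma \ref{hash} with probability at most
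$\exp(-\delta^2D/3M)\leq2^{-3n}$. So with probability at least $1-2^{-n}$ no pair
does, and then the error is at most $\eps$.

The second statement follows by the separation argument of \cite{ks}. The
self-adjoint elements of $\cA$ which are cyclically equivalent to sums of Hermitian
squares form a convex cone. It has $1$ as an order unit, since $\cA$ is generated by
projections. Further, $f=f_{E,k,\eps}$ is cyclically equivalent to
$\frac12(f+f^*)$. If this element were not in the cone, the Hahn--Banach theorem
would give a tracial state $\tau$ on $\cA$ with $\tau(f)\leq0$. Its GNS
representation would contradict Remark \ref{tracial}.
\end{proof}

\section{Case of short seeds}

Part (ii) will be deduced from a statement in which nothing is random.

\begin{prop}\label{attack}
For all integers $w\geq1$ and $q\geq2$ there is a constant $c_0\geq0$ with the
following property. Let $\cX\subseteq[N]$ be a set of inputs, any two of which agree
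at no more than $w$ seeds. Then there are a finitely presented group $G$, a number
$p\geq D^{-c_0}$ and projections $P_x$ $(x\in\cX)$ and $Q_{s,y}$ in the group algebra
of $G$ such that the canonical trace $\tau$ satisfies
\[
 \tau(P_x)=\tau(P_xQ_{s,E(x,s)})=p,\qquad
 \tau(P_xQ_{s,y})\leq p/q\quad\text{for }y\neq E(x,s).
\]
\end{prop}

The group $G$ will have one generator for each pair $(s,y)$. For every $x$ we force
the $D$ generators $(s,E(x,s))$ to generate a copy of one finite group $A$ of order
$D^{O(1)}$, and $P_x$ will be the average over this copy. There may be far more inputs
than generators, and we have to prevent the relations from identifying generators.

\begin{example}
Let $\cX$ be the set of polynomials of degree at most $w$ over the field with $M$
elements, and let $E$ evaluate them at $D$ distinct points. Any two generators with
different seeds then lie in a common copy of $A$. If $A$ were abelian, they would all
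commute. More generally, a relation between $w+1$ generators of $A$ is inherited by
every choice of generators of $G$ with the same seeds. So $A$ must not have
unnecessary short relations, although it is small.
\end{example}

We proceed in two steps. First we construct $A$, then we show by a planar argument
that $G$ does not collapse.

Let $F$ be the free group on the letters $a_1,a_2,\dots$, and let $F_S$ be the
subgroup generated by a set $S$ of letters. A \emph{substitution} is an endomorphism
of $F$ which sends each letter to a letter or to $1$. We call a normal subgroup $K$
\emph{stable} if it is invariant under all substitutions. For such a $K$ put
$\Gamma=F/K$, and let $\Gamma_S$ be the image of $F_S$. For finite $S$ the order of
$\Gamma_S$ depends only on $|S|$. The substitution which deletes all letters outside
$S$ fixes $\Gamma_S$ pointwise and maps $\Gamma_T$ onto $\Gamma_{S\cap T}$, whence
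\begin{equation}\label{meet}
 \Gamma_S\cap\Gamma_T=\Gamma_{S\cap T}.
\end{equation}

\begin{definition}
A \emph{$j$-chain} in $\Gamma$ is a sequence $(S_1,g_1),\dots,(S_l,g_l)$ with
$1\leq l\leq8$, $|S_i|\leq j$ and $g_i\in\Gamma_{S_i}$, such that
\begin{equation}\label{reduced}
 g_i\notin\Gamma_{S_{i-1}\cap S_i}\,\Gamma_{S_i\cap S_{i+1}}\qquad\text{for }1<i<l.
\end{equation}
Its \emph{space} is obtained from disjoint copies $B_i$ of the groups $\Gamma_{S_i}$
by identifying $g_ih\in B_i$ with $h\in B_{i+1}$ for all
$h\in\Gamma_{S_i\cap S_{i+1}}$.
\end{definition}

By \eqref{reduced} the two subsets of $B_i$ used for gluing are disjoint. Thus every
$B_i$ embeds in the space, and $B_i\cap B_{i'}=\emptyset$ if $|i-i'|\geq2$. We let a
letter $a$ act by right multiplication on each $B_i$ with $a\in S_i$, and trivially on
all other points. This is consistent on the overlaps and defines a right action of $F$
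in which $B_i$ is an orbit of $F_{S_i}$.

The next lemma follows Otto's construction of finite groups without short coset
cycles \cite{otto}; related groups were built by Januszkiewicz and
\'Swi\k{a}tkowski \cite{js}. We give the proof because we need stability in addition.

\begin{lemma}\label{stable}
For all $w\geq1$ and $q\geq2$ there is a stable subgroup $K$ such that $\Gamma=F/K$
has the following properties. Every letter has order $q$, and $\Gamma_S$ is finite for
finite $S$. If $l\leq8$, $|S_i|\leq w$, $g_i\in\Gamma_{S_i}$ and $g_1\cdots g_l=1$,
then the $g_i$ have preimages $u_i\in F_{S_i}$ with $u_1\cdots u_l=1$ in $F$.
\end{lemma}

\begin{proof}
Let $K_0$ consist of the words in which the exponent sum of every letter is divisible
by $q$. For $j\geq1$ let $K_j$ consist of those $u\in K_{j-1}$ for which $\phi(u)$
acts trivially on the space of every $j$-chain in $F/K_{j-1}$, for every substitution
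$\phi$. All $K_j$ are stable. By induction $K_j\cap F_S$ has finite index in $F_S$ for
finite $S$. Indeed, the spaces used in step $j$ have bounded size, and $F_S$ has only
finitely many actions on a given finite set.

We show by induction that
\begin{enumerate}[(a)]
\item $K_j\cap F_T=K_{j-1}\cap F_T$ whenever $j\geq1$ and $|T|\leq j$, and
\item $K_j$ acts trivially on the space of every $j$-chain in $F/K_j$.
\end{enumerate}
For $j=0$ statement (b) is trivial. For $j\geq1$ it follows from (a), since then
$F/K_j$ and $F/K_{j-1}$ have the same $j$-chains with the same spaces.

To prove (a), let $u\in K_{j-1}\cap F_T$, where we may assume $|T|=j$. Every
$\phi(u)$ is again an element of $K_{j-1}$ in at most $j$ letters. So it is enough to
show that $u$ itself acts trivially on the space of a $j$-chain $(S_i,g_i)$ in
$\Gamma=F/K_{j-1}$. Put $T_i=T\cap S_i$ and call the left cosets of $\Gamma_{T_i}$ in
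$B_i$ \emph{pieces}. Two points lie in the same orbit of $F_T$ if and only if they are
joined by a sequence of overlapping pieces. By \eqref{meet} a piece of $B_i$ which
meets $B_{i+1}$ does so in a single coset of $\Gamma_{T_i\cap T_{i+1}}$, and this coset
lies in a single piece of $B_{i+1}$. The same holds with $i$ and $i+1$ exchanged.

Hence an orbit $O$ of $F_T$ is a union of pieces $O_i\subseteq B_i$, one for each $i$
in some interval. Consecutive pieces overlap in one coset of
$\Gamma_{T_i\cap T_{i+1}}$, and all other pairs are disjoint. If we identify $O_i$
with $\Gamma_{T_i}$ by choosing a base point in $O_{i-1}\cap O_i$ (any point for the
first piece), then $O$ becomes the space of a chain with the sets $T_i$. If all these
sets have fewer than $j$ elements, $u$ acts trivially on $O$ by (b) for $j-1$.
Otherwise $S_i=T$ for some $i$ in the interval. Then $O=B_i$, and $u$ acts trivially
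because $u=1$ in $\Gamma$. This proves (a).

Now take $K=K_w$ and $\Gamma=F/K$. By (a) every letter has order $q$. We find the
preimages $u_i$ by induction on $l$. The case $l=1$ is clear, and $l=2$ follows from
\eqref{meet}. Let $l\geq3$. If $(S_i,g_i)$ were a $w$-chain, a product of arbitrary
preimages in the $F_{S_i}$ would lie in $K$ and move the point $1\in B_1$ into $B_l$,
against (b). So $g_i=hh'$ for some $1<i<l$, with $h\in\Gamma_{S_{i-1}\cap S_i}$ and
$h'\in\Gamma_{S_i\cap S_{i+1}}$. Apply the induction hypothesis to the sequence in
which $g_{i-1},g_i,g_{i+1}$ are replaced by $g_{i-1}h$ and $h'g_{i+1}$, and let $u,u'$
be the resulting preimages of these two elements. Choose preimages
$e\in F_{S_{i-1}\cap S_i}$ of $h$ and $e'\in F_{S_i\cap S_{i+1}}$ of $h'$. Then we can
take $u_{i-1}=ue^{-1}$, $u_i=ee'$ and $u_{i+1}=e'^{-1}u'$.
\end{proof}

The subgroup of $\Gamma$ generated by $D$ letters has at least $q^D$ elements, which
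is much too large. Stability allows us to shrink it by perfect hashing.

\begin{lemma}\label{small}
There is a constant $c_0=c_0(w,q)$ such that for every $D=2^d$ there exists a group
$A$ of order at most $D^{c_0}$, generated by elements $\alpha_1,\dots,\alpha_D$ of
order $q$, with the following property. Let $p_1,\dots,p_l$ with $l\leq8$ be words in
the generators, each involving at most $w$ of them, such that $p_1\cdots p_l=1$ in
$A$. Then there are words $p_i'$, involving only generators which occur in $p_i$, such
that $p_i'=p_i$ in $A$ and $p_1'\cdots p_l'$ is freely trivial.
\end{lemma}

\begin{proof}
Let $r=8w$ and $t=\lceil re^r\rceil d$. A random map $[D]\to[r]$ is injective on a
given set of at most $r$ elements with probability at least $r!/r^r>e^{-r}$. There are
at most $D^r$ such nonempty sets, and $D^r\exp(-te^{-r})<1$. So there are maps
$h_1,\dots,h_t\colon[D]\to[r]$ such that each of these sets is mapped injectively by
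some $h_i$.

Take $\Gamma$ from Lemma \ref{stable} and $R=\{a_1,\dots,a_r\}$. Let $A$ be the
subgroup of $(\Gamma_R)^t$ generated by
\[
 \alpha_s=(a_{h_1(s)},\dots,a_{h_t(s)}),\qquad s\in[D].
\]
Then $|A|\leq D^{c_0}$ with $c_0=\lceil re^r\rceil\log|\Gamma_R|$. Consider a word in
at most $r$ of the letters $a_1,\dots,a_D$. If it lies in $K$, then by stability the
same word in the $\alpha_s$ is trivial in $A$. Conversely, if it is trivial in $A$, we
choose an $h_i$ which is injective on its letters. Undoing $h_i$ by a substitution
shows that the word lies in $K$. Since $p_1,\dots,p_l$ together involve at most $r$
generators, the claim follows from Lemma \ref{stable}.
\end{proof}

We come to the second step. From now on the letters are the elements of
$V=[D]\times[M]$, and words may contain their inverses. The \emph{value} of a word is
the element of $A$ obtained by replacing each letter $(s,y)$ by $\alpha_s$. For
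$x\in\cX$ put
\[
 V_x=\{(s,E(x,s))\mid s\in[D]\}.
\]
Then $|V_x\cap V_{x'}|\leq w$ for $x\neq x'$. An \emph{$x$-relator} is a word in the
letters of $V_x$ whose value is $1$. We define
\[
 G=\langle\,V\mid\text{all $x$-relators with }x\in\cX\,\rangle .
\]
Let $A_x\leq G$ be generated by $V_x$. The value is a homomorphism $G\to A$ which maps
each $A_x$ isomorphically onto $A$. As $A$ and $\cX$ are finite, $G$ is finitely
presented.

\begin{lemma}\label{planar}
Let $z\in\cX$ and $v\in V\setminus V_z$. If $v^b\in A_z$, then $q$ divides $b$.
\end{lemma}

\begin{proof}
By a \emph{picture} we mean the following. There are finitely many disjoint closed
discs in the $2$-sphere, each with a word written counterclockwise around its
boundary. Disjoint arcs outside the discs pair every occurrence of a letter with an
occurrence of its inverse. One disc $\Delta_0$ carries a word $uu'$, where $u$ is a
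word in the letters of $V_z$ and $u'$ is a word in $v$ whose exponent sum is not
divisible by $q$. Every other disc has a \emph{type} $x\in\cX$ and carries an
$x$-relator, which we read cyclically.

If the lemma fails, then some word $uu'$ of this form is trivial in $G$. By van
Kampen's lemma \cite[Ch.~V]{ls}, in its dual form, a picture exists. Choose one with
the fewest discs, and among those one with the fewest arcs. It has a disc other than
$\Delta_0$, because the letters of $u'$ cannot all be paired with each other.
Minimality has three consequences.
\begin{enumerate}[(a)]
\item The picture is connected, since the component of $\Delta_0$ is a picture.
\item No arc joins two different discs of the same type, and no arc joins a disc of
type $z$ to a letter of $u$. Otherwise we could merge the two discs along this arc.
\item Call an arc with both ends on one disc a \emph{loop}. The loop and its disc cut
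the sphere into two \emph{sides}, and each side contains a disc. Otherwise an innermost
loop would join two adjacent, mutually inverse letters, and we could erase it together
with these letters. This is also allowed on $\Delta_0$, since $v\notin V_z$.
\end{enumerate}

If there is no loop, let $\Delta_*=\Delta_0$ and let $U$ be its complement. Otherwise
let $U$ be minimal under inclusion among the sides of loops which do not contain
$\Delta_0$, and let $\Delta_*$ be the disc of the corresponding loop. In both cases $U$
contains a disc and no loop. Let $\Theta$ be the plane multigraph whose vertices are
$\Delta_*$ and the discs in $U$, and whose edges are the arcs in $U$. It is connected,
has no loops and has $\nu\geq2$ vertices.

As long as some face is bounded by exactly two different edges and has length two,
delete one of these edges. We end with a single edge or with a graph in which all faces
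have length at least three. By Euler's formula it has fewer than $3(\nu-1)$ edges, so
some vertex $\Delta\neq\Delta_*$ has degree at most five. Thus the arcs at $\Delta$ fall
into at most five bundles of consecutive arcs, where neighbouring arcs of a bundle
enclose a face of $\Theta$ of length two. At most one face of $\Theta$ contains the loop
which bounds $U$. At most two faces touch a point of $\Delta_0$ where $u'$ begins or
ends. We split the bundles at these faces and obtain $l\leq8$ bundles, each of which is
consecutive at both of its ends in the whole picture.

Let $x$ be the type of $\Delta$, and let $p_1\cdots p_l$ be the corresponding
decomposition of its relator. At the other end of the $i$-th bundle we read $p_i^{-1}$.
By (b) this is a subword of an $x'$-relator with $x'\neq x$, or a subword of $u$ and
then $x\neq z$, or a subword of $u'$. In each case $p_i$ involves at most $w$ letters.
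The letters of $V_x$ correspond bijectively to the seeds, so Lemma \ref{small} applies
and gives words $p_i'$.

Replace the $i$-th bundle by parallel arcs spelling $p_i'$, for every $i$. No disc
receives a new letter, and the values of $u'$ and of all relators stay the same. Since
the value of $v$ has order $q$, the exponent sum of $u'$ does not change modulo $q$. So
we again have a picture. But now $\Delta$ carries a freely trivial word, whose letters
can be paired by disjoint arcs inside $\Delta$. We use these to join the outer arcs and
remove $\Delta$. This gives a picture with fewer discs, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{attack}]
Put $p=1/|A|$. If $v\in V$ lies in no $V_x$, let $Q_v=0$. Every other letter has order
$q$ in $G$, and we define the projections
\[
 P_x=\frac1{|A|}\sum_{g\in A_x}g,\qquad Q_v=\frac1q\sum_{b=0}^{q-1}v^b.
\]
The trace $\tau$ is the coefficient of $1\in G$. Hence $\tau(P_x)=p$ and
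\[
 \tau(P_xQ_v)=\frac pq\cdot\#\{0\leq b<q\mid v^b\in A_x\}.
\]
This equals $p$ for $v\in V_x$, and by Lemma \ref{planar} it equals $p/q$ for
$v\notin V_x$.
\end{proof}

It remains to count agreements of a random function.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $q=\lceil4/(1-\eps)\rceil$ and $w=4C+5$. Take $c_0$ from Proposition \ref{attack}
and put $c=c_0+\log q$. Then $m\geq cd$ implies $M\geq q$ and $d\leq m/2$.

Fix a set $\cX$ of $2^{n'}$ inputs, where $n'=\min\{n,(C+1)m\}$. Two given inputs agree
at more than $w$ seeds with probability at most $(D/M)^{w+1}\leq2^{-(2C+3)m}$. So with
probability at least $1-2^{-m}$ the set $\cX$ satisfies the assumption of Proposition
\ref{attack}. Take the projections given there, and put $P_x=0$ for $x\notin\cX$. In
the notation of Remark \ref{tracial} we have
\[
 \log\theta\geq n'-c_0d\geq\min\{n-cd,\,Cm\}+\log q\geq k+\log q
\]
and
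\[
 \beta\geq1-\frac1M-\frac1q\geq1-\frac2q\geq\eps+\frac2q.
\]
Thus $\omega_x=\tau(P_x\,\cdot\,)/\theta$ is a $k$-source over the von Neumann algebra
of $G$ on which the error exceeds $\eps$. Moreover
\[
 \tau(f_{E,k,\eps})\leq2^k-\frac{2\theta}q\leq-2^k.
\]
A sum of Hermitian squares and commutators has nonnegative trace, so $f_{E,k,\eps}$ is
not of this form.
\end{proof}

\section{Concluding Remarks}\label{concl}

\begin{enumerate}[(a)]
\item We have not shown that random functions fail to be quantum-proof in the
finite-dimensional sense. Suppose that our group $G$ is hyperlinear, i.e., that its von
Neumann algebra embeds in a tracial ultraproduct of matrix algebras. Then $P_x$ and
$Q_{s,y}$ lift to matrix projections on which $f_{E,k,\eps}$ has negative trace, and $E$
is not a quantum-proof $(k,\eps)$-extractor by Remark \ref{tracial}. So a positive
answer to the finite-dimensional form of Problem \ref{problem}, anywhere in the range of
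Theorem \ref{main}(ii), would prove that these groups are not hyperlinear. Since Connes'
embedding problem has a negative answer \cite{mip}, no general principle excludes this.

\item Groups have been used before to build strategies with commuting operators, notably
by Cleve, Liu and Slofstra \cite{cls} and by Slofstra \cite{slo}, who also argues with
pictures. Slofstra and Zhang \cite{sz} apply small cancellation theory to linear systems
of large girth. Here no assumption on the girth is available, because for $n\gg m$ the
sets $V_x$ cover almost all pairs of letters many times. Lemma \ref{small} takes the
place of such an assumption.

\item Theorem \ref{main} does not contradict the security of Trevisan's extractor
\cite{dpvr}, because Proposition \ref{attack} needs many inputs with a bounded number of
pairwise agreements. It shows rather that every extractor with a short seed which is
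secure over all von Neumann algebras has to be a worse error-correcting code than a
random function.

\item Our bound for $c(C,\eps)$ is an iterated exponential whose height grows with $C$.
We do not know its true growth, nor the exact entropy at which a random function becomes
secure when $m$ is much smaller than $n$.
\end{enumerate}

\end{document}
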